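\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mc}{\mathcal}
\newcommand{\hyp}{{}_2F_1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Discretely self-similar blow up for energy subcritical wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing wave system
\[ \partial_t^2u-\Delta u=\nabla F(u) \]
in $\R^d$, $d\geq3$, where $F$ is positive and homogeneous of degree $p+1$.
We prove that energy subcritical blow up need not be described by the underlying ODE, in contrast to the Giga--Kohn theory for the heat equation.
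For every $p$ in an interval ending at $\frac{d+2}{d-2}$ there are potentials on $\R^4$, arbitrarily $C^1$-close to $\frac{1}{p+1}|u|^{p+1}$, for which smooth radial data blow up at a single point in a discretely self-similar way.
Between the conformal and the energy critical exponent, we characterize the powers for which such singularities occur by the sign of an explicit one-dimensional functional.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is about the Cauchy problem for
\begin{equation}\label{eq:wave}
\Box u:=\partial_t^2u-\Delta u=\nabla F(u),
\end{equation}
where $u(t,x)\in\R^N$, $x\in\R^d$ and $d\geq3$. Throughout, a \emph{potential} is a function $F:\R^N\to[0,\infty)$ that is homogeneous of degree $p+1>2$, and smooth and positive away from the origin. The standard example is $F_0(u)=\frac1{p+1}|u|^{p+1}$, which for $N=1$ gives the focusing equation $\Box u=|u|^{p-1}u$. The energy
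\[ \int_{\R^d}\Big(\tfrac12|\partial_tu|^2+\tfrac12|\nabla u|^2-F(u)\Big)dx \]
is conserved, and Eq.~\eqref{eq:wave} is invariant under $u\mapsto\Lambda^\alpha u(\Lambda t,\Lambda x)$ with $\alpha=\frac2{p-1}$. The conformal and the energy critical exponent are
\[ p_c=\frac{d+3}{d-1},\qquad p_S=\frac{d+2}{d-2}. \]
Each critical point of $F$ on the unit sphere has a positive multiple $e$ with $\nabla F(e)=\alpha(\alpha+1)e$, and then
\[ \psi^T(t,x)=(T-t)^{-\alpha}e \]
solves Eq.~\eqref{eq:wave}. This is the \emph{ODE blow up}.

For the scalar equation, Donninger and Sch\"orkhuber \cite{DS12} proved that $\psi^T$ is stable under radial perturbations if $d=3$ and $p\leq3$. Stability is now known in much greater generality \cite{DS16,Don17,Ost,KL}, and the numerics of Bizo\'n, Chmaj and Tabor \cite{BCT} single out $\psi^T$ as the generic profile. Behind these works stands the question of whether anything else can happen at the first blow up time. For $p=p_S$ there is soliton concentration \cite{KST}, and for $p>p_S$ there are other self-similar solutions \cite{BMW,DD}. For $p<p_S$ no competitor is known. The excited self-similar solutions of the cubic equation, for instance, become singular outside the light cone before they reach their own blow up time \cite{BBMW}.

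The semilinear heat equation suggests that there is no competitor. For $p<p_S$ its blow up is always of ODE type \cite{GK,GMS}. The determination of the profile by Giga and Kohn rests on a Lyapunov functional and a Pohozaev identity, and both only need the nonlinearity to be a homogeneous gradient. For the wave equation with $p\leq p_c$, Antonini, Merle and Zaag found a Lyapunov functional and the blow up rate \cite{AM,MZ03,MZ05}. In one dimension, Merle and Zaag obtained convergence to a boosted ODE profile at non-characteristic points and $C^1$ regularity of the blow up curve there \cite{MZ07,MZ08}. For $p_c<p<p_S$ there are bounds on the rate \cite{KSV,HZ,Kaabi}, but no profile theory; see the survey \cite{Zaag}. We show that for the class \eqref{eq:wave} the expected theory is false.

\begin{theorem}[main result, qualitative formulation]\label{thm:qual}
In every dimension $d\geq3$ there is an interval of energy subcritical exponents with the following property. There exist potentials on $\R^4$, arbitrarily $C^1$-close to $F_0$, and smooth compactly supported radial data whose solution blows up at a single point and at the self-similar rate, while the rescaled solution oscillates periodically and approaches no ODE profile.
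\end{theorem}

To our knowledge, this is the first example of blow up that is not of ODE type at the first blow up time of an energy subcritical equation of the form \eqref{eq:wave}. The solutions extend to a region $t\leq T+z_*|x|$ with $z_*>0$, so their blow up surface is not differentiable at its minimum. We also show that periodic behavior at non-characteristic points occurs for every $p\in(p_c,p_S]$, whereas it is impossible for $p<p_c$.

Let us be clear about the scope. Our potentials are built for the purpose. Their second derivatives are uniformly bounded, but not close to those of $F_0$. We do not settle the question for the scalar equation or for $F_0$ itself, and we make no claim of stability. What follows for $F_0$ is that no argument which is stable under $C^1$-small changes of the potential can prove that ODE blow up is universal in the whole subcritical range.

The idea of prescribing a discretely self-similar field and reading off the potential afterwards is due to Tao \cite{Tao}, who used it for supercritical defocusing systems. For recent blow up results for the scalar supercritical defocusing equation see \cite{CIP,SWZ}. In the subcritical range there is an obstruction to overcome. We prove a Pohozaev identity, modelled on that of Giga and Kohn, which excludes all non-constant self-similar profiles on $\R^d$. For time-periodic solutions the identity has an indefinite term with a singular weight at the light cone. Near $p_S$ this term beats all others by a logarithm. We exploit this with a small rotating field that travels on top of $\psi^T$ and postpones the blow up everywhere except at the origin.

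\subsection{Formulation of the problem}
We move the blow up point to the origin of spacetime and write, for $t<0$,
\[ \tau=-t,\qquad r=|x|,\qquad \rho=r/\tau,\qquad s=-\log\tau. \]
We also set
\[ n=2\alpha+2=\alpha(p+1),\qquad \sigma=n-d,\qquad \beta=\tfrac12(\sigma-1),\qquad b(\rho)=\frac{d-1}{\rho}-n\rho. \]
Unless stated otherwise, $p_c<p\leq p_S$, which means $0\leq\sigma<1$ and $-\frac12\leq\beta<0$. A solution is \emph{discretely self-similar} if $u(\Lambda t,\Lambda x)=\Lambda^{-\alpha}u(t,x)$ for some $\Lambda>1$. We look for nonzero solutions of this kind that are smooth on
\[ \mc H=\{(t,x):t\leq0\}\setminus\{(0,0)\}. \]
Smoothness on all of $\mc H$, and not just in the backward light cone, is what makes the origin the first singularity.

\subsection{The functional and the main result}
Define a weight $m$ on $[0,\infty)$ by
\begin{equation}\label{eq:m}
m(\rho)=\begin{cases}
C_-\,\rho^d\,\hyp\big(\frac{d+1}2,-\frac\sigma2;\frac d2+1;\rho^2\big),&\rho\leq1,\\[3pt]
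C_+\,\rho^{-1}\,\hyp\big(\frac12,\frac{d+1}2;\frac{n+3}2;\rho^{-2}\big),&\rho\geq1,
\end{cases}
\end{equation}
where $C_\pm>0$ are fixed by $m(1)=1$. Put
\begin{equation}\label{eq:c}
\begin{aligned}
c_1&=(1-\tfrac1n)(1-\rho^2)m'-(\rho+b)m, &\qquad c_2&=\tfrac1\rho m-\tfrac1n m',\\
c_3&=(n-1)m-(1-\tfrac2n)\rho m', & c_4&=\tfrac1n m'.
\end{aligned}
\end{equation}
A pair $(K,\Pi)$ of smooth real functions of $\rho$ is called \emph{admissible} if $K$ is even and positive, $\rho^{2\alpha}K$ extends to a smooth positive function of $1/\rho$ at $\rho=\infty$, $\Pi$ is odd, and
\begin{equation}\label{eq:adm}
(1-\rho^2)\Pi'+b\Pi=\rho K'+(n-1)K.
\end{equation}
For such a pair we set
\[ J_p(K,\Pi)=\int_0^\infty\Big(c_1\frac{\Pi^2}{K}+c_3\Pi+c_4K\Big)d\rho. \]

\begin{theorem}[main result, quantitative version]\label{thm:main}
Let $d\geq3$ and $p_c<p\leq p_S$. The following statements are equivalent.
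\begin{enumerate}
\item[(i)] For some $N$ and some potential on $\R^N$, Eq.~\eqref{eq:wave} has a nonzero discretely self-similar solution, not necessarily radial, that is smooth on $\mc H$.
\item[(ii)] $J_p(K,\Pi)<0$ for some admissible pair.
\item[(iii)] There are $\omega,C>0$ such that for all small $\varepsilon>0$ the following holds. There is a potential $F$ on $\R^4=\R\times\R\times\C$ with
\begin{equation}\label{eq:close}
\|F-F_0\|_{C^j(\mathbb S^3)}\leq C\varepsilon^{2-j},\qquad j=0,1,2,
\end{equation}
and a solution of Eq.~\eqref{eq:wave} of the form
\begin{equation}\label{eq:ansatz}
u(t,x)=\tau^{-\alpha}\big(w(\rho),\ \varepsilon f(\rho),\ \varepsilon g(\rho)e^{i\omega s}\big),
\end{equation}
with $w>0$, $f/w$ strictly decreasing and $g(0)\neq0$. It extends smoothly to $\{t\leq z_*|x|\}\setminus\{(0,0)\}$ for some $z_*>0$.
\end{enumerate}
Moreover, there is a $p_1=p_1(d)<p_S$ such that these statements are true for all $p\in(p_1,p_S]$.
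\end{theorem}

Theorem \ref{thm:qual} is contained in the following consequence.

\begin{corollary}\label{cor:cauchy}
Let $p_1<p<p_S$, and let $F$ and $u$ be as in {\rm(iii)}. There are smooth compactly supported radial data whose $H^1\times L^2$ solution has a finite maximal time $T$ and equals $u(t-T,x)$ for $|x|\leq1$. The solution stays bounded in $H^1\times L^2$ outside each neighborhood of $x=0$.
\end{corollary}

If we only ask for a non-characteristic blow up point, no sign condition is needed.

\begin{theorem}\label{thm:cone}
Let $d\geq3$, $p_c<p\leq p_S$, $R>1$ and $\omega>0$. For all small $\varepsilon>0$ there are a potential satisfying \eqref{eq:close} and a smooth solution of the form \eqref{eq:ansatz} on $\{t<0,\ |x|\leq R|t|\}$ with $g(0)\neq0$.
\end{theorem}

\section{Similarity coordinates and a Pohozaev identity}

\subsection{Similarity coordinates}
Write $u(t,x)=\tau^{-\alpha}W(s,x/\tau)$. In polar coordinates, Eq.~\eqref{eq:wave} becomes
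\begin{equation}\label{eq:sim}
(1-\rho^2)W_{\rho\rho}+bW_\rho+\rho^{-2}\Delta_{\mathbb S^{d-1}}W-\alpha(\alpha+1)W+\nabla F(W)=W_{ss}+(n-1)W_s+2\rho W_{s\rho}.
\end{equation}
Discrete self-similarity means that $W$ is periodic in $s$. For $\lambda=\alpha+i\omega$ we have $\Box(\tau^{-\lambda}g(\rho))=\tau^{-\lambda-2}D_\lambda g$, where
\[ D_\lambda g=\lambda(\lambda+1)g-(1-\rho^2)g''-(b-2i\omega\rho)g'. \]
Near $t=0$ we use the variable $z=t/r=-1/\rho$ and write $\hat g(z)=\rho^\lambda g(\rho)$. Then $\Box(r^{-\lambda}\hat g(z))=r^{-\lambda-2}\hat D_\lambda\hat g$ with
\begin{equation}\label{eq:Dhat}
\hat D_\lambda\hat g=(1-z^2)\hat g''-(2\lambda+3-d)z\hat g'+\lambda(d-2-\lambda)\hat g.
\end{equation}
This operator is regular for $|z|<1$.

\subsection{The weight}

\begin{lemma}\label{lem:m}
For $\rho\neq1$ the weight $m$ solves
\begin{equation}\label{eq:mode}
((1-\rho^2)m')'-bm'+nm=0.
\end{equation}
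It is continuous, satisfies $|m'|\lesssim|1-\rho|^\beta$ near $\rho=1$, and $m>0>m'$ on $(1,\infty)$. As $\rho\to\infty$, we have $\rho m\to C_+$ and $\rho^2m'\to-C_+$. The bounds are locally uniform in $p$. Finally, $c_1,c_2\geq0$, and if $p<p_S$, both are positive on $(0,\infty)\setminus\{1\}$.
\end{lemma}

\begin{proof}
The operator in \eqref{eq:mode} maps $\rho^k$ to $k(k-d)\rho^{k-2}-(k-n)(k+1)\rho^k$, so both series in \eqref{eq:m} are solutions. In both of them the third parameter exceeds the sum of the first two by $\beta+1\in[\frac12,1)$. Gauss's formula and the connection formula at $1$ \cite[\S15.4, \S15.8]{DLMF} show that the values at $\rho=1$ are finite and positive, and give the bound on $m'$. The second series has positive coefficients. This yields the signs of $m$ and $m'$ on $(1,\infty)$ and the behavior at infinity. Since $-(\rho+b)=(n-1)\rho-(d-1)/\rho>0$ for $\rho>1$, it also yields $c_1,c_2>0$ there.

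For $\rho<1$ we have the identities
\begin{align*}
c_2&=C_-\tfrac\sigma n\rho^{d-1}\,\hyp\big(\tfrac{d+1}2,1-\tfrac\sigma2;\tfrac d2+1;\rho^2\big),\\
c_1&=\tfrac\sigma\rho m-(n-1)(1-\rho^2)c_2=C_-\tfrac\sigma n\rho^{d-1}\,\hyp\big(\tfrac{d-1}2,1-\tfrac\sigma2;\tfrac d2+1;\rho^2\big),
\end{align*}
as one checks by comparing coefficients. Both hypergeometric series have positive coefficients.
\end{proof}

In particular, $c_1=O(1)$, $c_3=O(\rho^{-1})$ and $c_4=O(\rho^{-2})$ at infinity.

\subsection{The identity}
Let $W$ be a smooth $s$-periodic solution of Eq.~\eqref{eq:sim} for $\rho\leq R$, where $R>1$. Denote by $\langle\cdot\rangle$ the average over one period and over $\mathbb S^{d-1}$, and set
\begin{gather*}
M=\langle|W|^2\rangle,\qquad K=\langle|W_s|^2\rangle,\qquad \Pi=\langle W_s\cdot W_\rho\rangle,\\
G=\langle|W_\rho|^2\rangle,\qquad S=\rho^{-2}\langle|\nabla_{\mathbb S^{d-1}}W|^2\rangle.
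\end{gather*}
Then $K$ is smooth and even, and $\Pi$ is smooth and odd. Define
\[ E=\tfrac12\big[(1-\rho^2)G-S+K-\alpha^2M\big]+\langle F(W)\rangle,\qquad H=mE+\frac{(1-\rho^2)m'M'}{2(p+1)}. \]

\begin{proposition}\label{prop:poh}
The pair $(K,\Pi)$ satisfies Eq.~\eqref{eq:adm}, and for $0\leq\rho\leq R$,
\begin{equation}\label{eq:poh}
H(\rho)=\int_0^\rho\big(c_1G+c_2S+c_3\Pi+c_4K\big)d\rho'.
\end{equation}
\end{proposition}

\begin{proof}
We multiply Eq.~\eqref{eq:sim} by $W_s$, $W_\rho$ and $W$, and take averages. Derivatives with respect to $s$ average to zero. The first multiplier gives Eq.~\eqref{eq:adm}. The other two give
\begin{align*}
E'&=-(\rho+b)G+\tfrac1\rho S+\tfrac\alpha2M'+(n-1)\Pi,\\
\tfrac12(1-\rho^2)M''&=(1-\rho^2)G-\tfrac12bM'+S+\alpha(\alpha+1)M-(p+1)\langle F\rangle-K-2\rho\Pi,
\end{align*}
where we used $W\cdot\nabla F(W)=(p+1)F(W)$. Insert both into $H'$. The terms with $\langle F\rangle$ cancel. So do those with $M$, because $\frac{\alpha(\alpha+1)}{p+1}=\frac{\alpha^2}2$. The coefficient of $M'$ is $\frac1{2(p+1)}$ times the left-hand side of \eqref{eq:mode}. Since $\frac12-\frac1{p+1}=\frac1n$, the remaining coefficients are those in \eqref{eq:c}. By Lemma \ref{lem:m}, $H$ is continuous at $\rho=1$ and $H'$ is integrable there. Finally, $H(0)=0$.
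\end{proof}

\begin{remark}
Let $p<p_S$, and let $W$ be a stationary solution on $\R^d$ with $W$, $\nabla W$ and $\rho W_\rho$ bounded. Then $K=\Pi=0$ and $H(\infty)=0$, so $W$ is constant by \eqref{eq:poh}. The Giga--Kohn classification of self-similar profiles thus survives, and the oscillation in Theorem \ref{thm:main} cannot be avoided.
\end{remark}

\section{Linear theory}

\subsection{Admissible pairs}
Let $\mu=\rho^{d-1}|1-\rho^2|^\beta$. Then $(\mu(1-\rho^2))'=\mu b$ for $\rho\neq1$. For $a\in\{0,1\}$ put
\[ I_ak(\rho)=\frac1{\mu(\rho)(1-\rho^2)}\int_a^\rho\mu k\,d\rho', \]
so that $\Pi=I_ak$ solves $(1-\rho^2)\Pi'+b\Pi=k$. The substitution $\rho'=1+\xi(\rho-1)$ gives
\[ I_1k(\rho)=-\frac1{1+\rho}\int_0^1\xi^\beta\Big(\frac{\rho'}\rho\Big)^{d-1}\Big(\frac{1+\rho'}{1+\rho}\Big)^\beta k(\rho')\,d\xi. \]
Hence $I_1$ is bounded on $C^j[\frac12,R]$ for all $j$ and $R$. In the same way, $I_0$ maps even functions in $C^j[-\frac12,\frac12]$ boundedly to odd ones. The homogeneous solution $1/(\mu(1-\rho^2))$ is unbounded at both $0$ and $1$. Consequently, for smooth even $K$, Eq.~\eqref{eq:adm} has a smooth odd solution if and only if
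\[ \ell_p(K):=\int_0^1\mu\,\big(\rho K'+(n-1)K\big)d\rho=0, \]
and then $\Pi=I_1(\rho K'+(n-1)K)$. For an admissible pair this formula gives $\Pi=O(\rho^{-2\alpha-1})$, so the integral $J_p$ converges.

\begin{lemma}\label{lem:exist}
Admissible pairs exist for every $p\in(p_c,p_S]$.
\end{lemma}

\begin{proof}
Fix a nonzero, nonnegative, even, smooth function $\chi_0$ supported in $\frac14\leq|\rho|\leq\frac34$. An integration by parts gives
\begin{equation}\label{eq:ell}
\ell_p(\chi_0)=2\beta\int_0^1\frac{\mu\chi_0}{1-\rho^2}d\rho<0.
\end{equation}
For $K_0=(1+\rho^2)^{-\alpha}$ we have $\rho K_0'+(n-1)K_0>0$, so $\ell_p(K_0)>0$. Take $K=K_0+a\chi_0$ with the unique $a>0$ for which $\ell_p(K)=0$.
\end{proof}

\begin{remark}
This is where $p>p_c$ enters. If $p<p_c$, then $\beta>0$, and the identity in \eqref{eq:ell} holds with any smooth $K$ in place of $\chi_0$. The derivation of Eq.~\eqref{eq:adm} is valid for all $p$. Hence every smooth periodic solution has $K=0$ in the light cone. This is the averaged form of the Lyapunov property in \cite{AM}.
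\end{remark}

\subsection{The sign of the functional}

\begin{proposition}\label{prop:neg}
There is a $p_1<p_S$ such that $J_p$ takes negative values for all $p\in(p_1,p_S]$.
\end{proposition}

\begin{proof}
First let $p=p_S$, so that $n=d$. Then $\rho^d$ solves Eq.~\eqref{eq:mode}, and reduction of order shows that
\[ m(\rho)=C\rho^d\int_0^{1/\rho}\frac{\xi^d}{\sqrt{1-\xi^2}}\,d\xi,\qquad\rho\geq1, \]
with $C>0$. Write $x=\rho-1$. For $0<x<1$ we get $-m'\simeq x^{-1/2}$, and therefore, as $d>2$,
\begin{equation}\label{eq:sing}
c_1\lesssim x^{1/2},\qquad c_3\gtrsim x^{-1/2}.
\end{equation}

Fix an admissible pair $(K_*,\Pi_*)$. For small $x_1>0$ choose $\chi\in C_c^\infty(0,1)$ with $0\leq\chi\leq1$, $\chi=1$ on $[x_1,\frac12]$ and $|\chi'(x)|\leq10/x$. For $\rho\geq1$ define
\[ \pi(\rho)=-\eta\,\chi(x)x^{-1/2},\qquad k(\rho)=\rho^{1-n}\int_1^\rho\xi^{n-2}\big[(1-\xi^2)\pi'(\xi)+b(\xi)\pi(\xi)\big]d\xi, \]
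and set $\pi=k=0$ on $[0,1]$. Then $(k,\pi)$ solves Eq.~\eqref{eq:adm}. The integrand is $O(\eta(\xi-1)^{-1/2})$ and vanishes for $\xi\geq2$. Hence $|k|\lesssim\eta\rho^{-2\alpha-1}$ uniformly in $x_1$, and $k$ is a multiple of $\rho^{-2\alpha-1}$ for $\rho\geq2$. We can thus fix $\eta>0$, independently of $x_1$, such that $|k|\leq\frac12K_*$.

The pair $(K,\Pi)=(K_*+k,\Pi_*+\pi)$ is admissible. By \eqref{eq:sing}, the integral $\int c_1\pi^2/K$ is bounded uniformly in $x_1$. So are all other contributions to $J_{p_S}(K,\Pi)$, with the exception of $\int c_3\pi$. We obtain
\[ J_{p_S}(K,\Pi)\leq C_1-C_2\,\eta\int_{x_1}^{1/2}\frac{dx}x \]
with $C_1,C_2>0$ independent of $x_1$. Fix $x_1$ so that this is negative.

For $p$ near $p_S$ let $K_p=(1+\rho^2)^{(d-2)/2-\alpha}K+a(p)\chi_0$, where $a(p)$ is determined by $\ell_p(K_p)=0$. The function $a$ is continuous and $a(p_S)=0$, so $K_p$ belongs to an admissible pair $(K_p,\Pi_p)$. The integrand of $J_p(K_p,\Pi_p)$ is continuous in $p$ for $\rho\neq1$. It is dominated by $C|1-\rho|^{-1/2}$ on $(0,2)$ and by $C\rho^{-2}$ on $(2,\infty)$. The claim follows by dominated convergence.
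\end{proof}

\subsection{Rotating solutions of linear wave equations}
We now turn admissible pairs into the small components in \eqref{eq:ansatz}. Let $\omega>0$ and $\lambda=\alpha+i\omega$. By \emph{linear profiles} we mean smooth even functions $f:\R\to\R$ and $g:\R\to\C$ such that
\begin{equation}\label{eq:lin}
D_\alpha f=V_2f,\qquad D_\lambda g=V_3g
\end{equation}
with smooth, even, \emph{real} functions $V_2,V_3$, and such that
\begin{equation}\label{eq:mono}
f>0,\qquad f'<0\ \text{on }(0,\infty),\qquad f''(0)<0,\qquad g(0)\neq0.
\end{equation}

\begin{lemma}\label{lem:prof}
Let $(K,\Pi)$ be admissible and $\omega>0$. Then
\[ f=(1+\rho^2)^{-\alpha/2},\qquad g=\sqrt K\exp\Big(i\omega\int_0^\rho\frac\Pi K\,d\rho'\Big) \]
are linear profiles. The functions $\hat f=\rho^\alpha f$ and $\hat g=\rho^\lambda g$ extend smoothly to $z=0$ and do not vanish there.
\end{lemma}

\begin{proof}
Since $|g|^2=K$ and $\Im(\bar gg')=\omega\Pi$, we find
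\[ \Im(\bar gD_\lambda g)=\omega\big[(n-1)K+\rho K'-(1-\rho^2)\Pi'-b\Pi\big]=0. \]
Thus $V_3=D_\lambda g/g$ is real. The assertions about $f$ are clear. By assumption, $|\hat g|^2$ is smooth and positive up to $z=0$. In view of \eqref{eq:Dhat}, the relation $\Im(\bar{\hat g}\hat D_\lambda\hat g)=0$ is a first order linear ODE for $\Im(\bar{\hat g}\hat g')$. It is regular at $z=0$, and its inhomogeneity involves only $|\hat g|^2$ and its derivative. Hence the phase of $\hat g$ is smooth up to $z=0$ as well.
\end{proof}

For linear profiles we define
\[ \mc I(f,g)=\int_0^\infty\Big[c_1\big(f'^2+|g'|^2\big)+\omega c_3\Im(\bar gg')+\omega^2c_4|g|^2\Big]d\rho. \]
If $\hat f$ and $\hat g$ are bounded in $C^1$ near $z=0$, the integrand is $O(\rho^{-2\alpha-2})$ at infinity.

\begin{proposition}\label{prop:lin}
Suppose that $J_p$ takes a negative value. Then there are $\omega>0$, $R_0>1$ and linear profiles such that $\mc I(f,g)<0$ and $V_2=V_3=0$ on $[R_0,\infty)$. Furthermore, $\hat f$ and $\hat g$ extend across $z=0$ as solutions of $\hat D_\alpha\hat f=0$ and $\hat D_\lambda\hat g=0$, and $\hat f(0)>0$.
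\end{proposition}

\begin{proof}
For the profiles of Lemma \ref{lem:prof} we have
\[ \mc I(f,g)=\omega^2J_p(K,\Pi)+\int_0^\infty c_1\Big(f'^2+\frac{K'^2}{4K}\Big)d\rho. \]
Choose a pair with $J_p<0$, and then fix $\omega$ so large that $\mc I(f,g)<0$.

The functions $\hat V_j=\rho^2V_j$ are smooth up to $z=0$, since they equal $\hat D_\alpha\hat f/\hat f$ and $\hat D_\lambda\hat g/\hat g$. Multiply $V_2$ and $V_3$ by a smooth cut-off with values in $[0,1]$ that is $1$ for $\rho\leq R_0/2$ and $0$ for $\rho\geq R_0$. Keep $f$ and $g$ for $\rho\leq R_0/2$, and continue them as solutions of the modified equations \eqref{eq:lin}. In the variable $z$, these are regular ODEs with uniformly bounded coefficients on the short interval $[-2/R_0,0]$. Thus $\hat f$ and $\hat g$ change by $O(1/R_0)$ in $C^1$. For large $R_0$ we still have $\mc I(f,g)<0$, and on that interval $\hat f>0$ and $\rho f'/f=-\alpha-z\hat f'/\hat f<0$.
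\end{proof}

\section{Nonlinear perturbation theory}

In this section $f$ and $g$ are fixed linear profiles, and $\varepsilon$ is the small parameter. Let $\kappa>0$ be given by $\kappa^{p-1}=\alpha(\alpha+1)$, so that $D_\alpha\kappa=\kappa^p$.

\subsection{The large component}
If the field \eqref{eq:ansatz} solves Eq.~\eqref{eq:wave}, then $(p+1)F(u)=u\cdot\Box u$ by homogeneity. The chain rule then forces
\begin{equation}\label{eq:compat}
\partial_\rho(u\cdot\Box u)=(p+1)\,\Box u\cdot\partial_\rho u,
\end{equation}
where $\partial_\rho$ is taken at fixed $\tau$. Define $h$ by $D_\alpha w=hw^p$. Then \eqref{eq:compat} is equivalent to the system
\begin{equation}\label{eq:sys}
D_\alpha w=hw^p,\qquad h'=\varepsilon^2Pw^{-p-1},
\end{equation}
with the smooth odd function
\[ P=(p+1)\big[V_2ff'+V_3\Re(\bar gg')\big]-\big(V_2f^2+V_3|g|^2\big)'. \]

\begin{lemma}\label{lem:w}
Let $R>1$. For small $\varepsilon$, Eq.~\eqref{eq:sys} has a smooth even solution on $[-R,R]$ with $h(R)=1$ such that, in every $C^j$,
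\[ w=\kappa(1+\varepsilon^2\delta)+O(\varepsilon^4),\qquad h=1+O(\varepsilon^2). \]
Here $\delta$ is the unique smooth even solution of
\begin{equation}\label{eq:delta}
(1-\rho^2)\delta''+b\delta'+n\delta=\kappa^{-2}\int_\rho^RP\,d\rho'.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\{0,1\}$ consider
\[ w=w(a)+\int_a^\rho I_a\big[\alpha(\alpha+1)w-hw^p\big]d\rho',\qquad h=h(a)+\varepsilon^2\int_a^\rho Pw^{-p-1}d\rho', \]
for even functions on $[-\frac12,\frac12]$ if $a=0$, and on $[\frac12,R]$ if $a=1$. For $\varepsilon=0$ we have the solution $(w,h)=(\kappa,1)$. The linearization at this solution is a Volterra system. It is uniquely solvable in $C^0$, and hence in each $C^j$ by the mapping properties of $I_a$. The implicit function theorem yields two families of smooth solutions of Eq.~\eqref{eq:sys}. They depend smoothly on $\varepsilon^2$ and on the values $(w(a),h(a))$ near $(\kappa,1)$.

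These four values have to satisfy four conditions: $w$, $w'$ and $h$ match at $\rho=\frac12$, and $h(R)=1$. We claim that the Jacobian of this system is invertible at $\varepsilon=0$. An element of its kernel has vanishing $h$-component. Since $(p-1)\alpha(\alpha+1)=n$, its $w$-component solves
\[ (1-\rho^2)\varphi''+b\varphi'+n\varphi=0 \]
and is smooth at both $\rho=0$ and $\rho=1$. Regularity at $0$ makes $\varphi$ a multiple of $\hyp(-\frac12,\frac n2;\frac d2;\rho^2)$. At $\rho=1$ this function contains the term $(1-\rho^2)^{-\beta}$ with the coefficient
\[ \frac{\Gamma(\frac d2)\Gamma(\beta)}{\Gamma(-\frac12)\Gamma(\frac n2)}\neq0, \]
see \cite[\S15.8]{DLMF}. As $0<-\beta<1$, it is not $C^1$ there. Thus $\varphi=0$, which proves the claim and the uniqueness of $\delta$. A second application of the implicit function theorem gives the solution, and differentiation with respect to $\varepsilon^2$ gives \eqref{eq:delta}.
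\end{proof}

\subsection{Construction of the potential}
Next we show that \eqref{eq:compat} is also sufficient. The role of the second component is to make $\rho$ a function of the direction of $u$. Let $Q=f/w$. By \eqref{eq:mono} and Lemma \ref{lem:w}, $Q$ is a smooth function of $\rho^2\in[0,R^2]$ whose derivative is negative and bounded away from zero, uniformly for small $\varepsilon$.

\begin{proposition}\label{prop:F}
Let $R>1$ and $L>0$. For small $\varepsilon>0$ there is a potential $F$ satisfying \eqref{eq:close} such that \eqref{eq:ansatz}, with $w$ from Lemma \ref{lem:w}, solves Eq.~\eqref{eq:wave} for $\rho\leq R$. If $V_2=V_3=0$ on $[R_0,R]$ for some $R_0<R$, we can arrange that
\begin{equation}\label{eq:Ftail}
F(v)=\frac{v_1^{p+1}}{p+1}\qquad\text{if}\quad v_1>0,\quad 0<\frac{v_2}{\varepsilon v_1}<Q(R_0),\quad\frac{|v_3|}{\varepsilon v_1}<L.
\end{equation}
\end{proposition}

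\begin{proof}
Define functions $A$ and $B$ on $[Q(R),Q(0)]$ by
\[ B\circ Q=\frac{V_3}{2w^{p-1}},\qquad A\circ Q=\frac{h-1}{(p+1)\varepsilon^2}+\frac{V_2f^2+V_3|g|^2}{(p+1)w^{p+1}}-\frac{V_3|g|^2}{2w^{p+1}}. \]
The right-hand sides are smooth functions of $\rho^2$ with bounds independent of $\varepsilon$. Hence $A$ and $B$ have smooth extensions to $\R$ that are uniformly bounded in $C^2$. If $V_2$ and $V_3$ vanish on $[R_0,R]$, then so do $P$ and $h-1$, and we take $A=B=0$ on $(-\infty,Q(R_0)]$.

For $v\in\R\times\R\times\C$ with $v_1>0$ write $q_j=v_j/(\varepsilon v_1)$, $j=2,3$, and set
\[ \tilde F(v)=v_1^{p+1}\Big[\frac1{p+1}+\varepsilon^2\big(A(q_2)+B(q_2)|q_3|^2\big)\Big]. \]
On the field \eqref{eq:ansatz} we have $q_2=Q(\rho)$, $|q_3|=|g|/w$ and
\[ \Box u=\tau^{-\alpha-2}\big(hw^p,\ \varepsilon V_2f,\ \varepsilon V_3ge^{i\omega s}\big). \]
Consider the error $X=\nabla\tilde F(u)-\Box u$. The choice of $B$ gives $X_3=0$; here we use that $V_3$ is real. The choice of $A$ gives $(p+1)\tilde F(u)=u\cdot\Box u$. By homogeneity, this implies $X\cdot u=0$. Differentiating the same identity and using \eqref{eq:compat}, we get $X\cdot\partial_\rho u=0$. So $(X_1,X_2)$ is orthogonal to $(w,\varepsilon f)$ and to $(w',\varepsilon f')$. For $\rho>0$ these vectors are independent because $Q'\neq0$. Thus $X=0$ for $\rho>0$, and by continuity for $\rho=0$.

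Let $\vartheta\in C_c^\infty(\R\times\C)$ be independent of $\varepsilon$ and equal to $1$ on a large ball. We take the ball so large that its interior contains all values of $(q_2,q_3)$ that occur on $u$ or in \eqref{eq:Ftail}. Put
\[ F=F_0+\vartheta(q_2,q_3)(\tilde F-F_0) \]
for $v_1>0$, and $F=F_0$ otherwise. This function is homogeneous of degree $p+1$ and smooth away from $0$. On the hyperplane $v_1=1$, the difference $F-F_0$ has the form $\varepsilon^2\Phi_\varepsilon(v_2/\varepsilon,v_3/\varepsilon)$, where $\Phi_\varepsilon$ has fixed compact support and is uniformly bounded in $C^2$. This proves \eqref{eq:close}. In particular, $F$ is positive away from $0$ if $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Apply Proposition \ref{prop:F} to the profiles provided by Lemmas \ref{lem:exist} and \ref{lem:prof}.
\end{proof}

\subsection{Existence up to the blow up time}
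From now on, $f$ and $g$ are the profiles of Proposition \ref{prop:lin}. Then $P$ vanishes on $[R_0,\infty)$. Hence $\delta$ does not depend on $R>R_0$ and is defined on all of $[0,\infty)$. For $\rho\geq R_0$ we have $h=1$, so the first component of $u$ solves the scalar equation $\Box u_1=u_1^p$ and is close to its ODE blow up. The Pohozaev identity tells us on which side it lies.

\begin{lemma}\label{lem:side}
For all sufficiently large $\rho$ we have $\delta(\rho)<0$ and $\delta'(\rho)<0$.
\end{lemma}

\begin{proof}
For $\rho\geq R_0$, Eq.~\eqref{eq:delta} is homogeneous. It has a regular singular point at infinity with exponents $1$ and $-n$. Thus $\delta/\rho$ and $\delta'$ converge to a common limit $\gamma$, and we have to show that $\gamma<0$.

Fix $\rho>R_0$ and $R>\rho$. We apply Proposition \ref{prop:poh} to the solution of Proposition \ref{prop:F}. For this solution $S=0$ and
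\[ G=\varepsilon^2(f'^2+|g'|^2)+O(\varepsilon^4),\qquad\Pi=\varepsilon^2\omega\Im(\bar gg'),\qquad K=\varepsilon^2\omega^2|g|^2. \]
At the point $\rho$ we have $F(W)=w^{p+1}/(p+1)$ by \eqref{eq:Ftail}. The function $\frac{w^{p+1}}{p+1}-\frac{\alpha^2}2w^2$ vanishes at $w=\kappa$ and has derivative $\alpha\kappa$ there. Comparing the coefficients of $\varepsilon^2$ in \eqref{eq:poh}, we obtain
\[ \kappa^2\Big[\alpha m\delta+\frac{(1-\rho^2)m'\delta'}{p+1}\Big]+H_1=\int_0^\rho\Big[c_1\big(f'^2+|g'|^2\big)+\omega c_3\Im(\bar gg')+\omega^2c_4|g|^2\Big]d\rho', \]
where
\[ H_1=\frac m2\Big[(1-\rho^2)(f'^2+|g'|^2)+\omega^2|g|^2-\alpha^2(f^2+|g|^2)\Big]+\frac{(1-\rho^2)m'(f^2+|g|^2)'}{2(p+1)}. \]
Since $\hat f$ and $\hat g$ are smooth at $z=0$, we have $H_1=O(\rho^{-2\alpha-1})$. Letting $\rho\to\infty$ and using Lemma \ref{lem:m}, we arrive at
\[ C_+\kappa^2\Big(\alpha+\frac1{p+1}\Big)\gamma=\mc I(f,g)<0. \qedhere \]
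\end{proof}

Set $b_0=\alpha(d-2-\alpha)$, and note that $\alpha<\frac{d-1}2\leq d-2$. We fix $R>R_0$ so large that
\[ \delta(R)<0,\qquad\delta'(R)<0,\qquad(\kappa R^\alpha)^{p-1}>b_0. \]
Let $z_1=-1/R$ and $y(z)=\rho^\alpha w(\rho)$. For $\rho\geq R_0$, the equation $D_\alpha w=w^p$ reads $\hat D_\alpha y=y^p$, that is,
\begin{equation}\label{eq:y}
\big((1-z^2)^{\beta+1}y'\big)'=(1-z^2)^\beta\big(y^p-b_0y\big).
\end{equation}

\begin{lemma}\label{lem:tail}
For small $\varepsilon>0$ there is a $z_*>0$ such that $y$ extends to a smooth increasing solution of Eq.~\eqref{eq:y} on $[z_1,z_*]$. On this interval $\hat f/y$ is positive and strictly decreasing.
\end{lemma}

\begin{proof}
For small $\varepsilon$, Lemma \ref{lem:w} gives
\[ w(R)<\kappa,\qquad w'(R)<0,\qquad y(z_1)^{p-1}>b_0,\qquad y'(z_1)>0. \]
By \eqref{eq:y} and the last two inequalities, $y$ is increasing for as long as it exists.

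To bound $y$ from above we use $\bar y=\kappa(\eta-z)^{-\alpha}$ with $\eta>0$, which corresponds to the function $\kappa(\tau+\eta r)^{-\alpha}$. For $z\leq0$,
\[ \hat D_\alpha\bar y-\bar y^p=\kappa\alpha\eta(\eta-z)^{-\alpha-2}\big[(d-1)(\eta-z)-(\alpha+1)\eta\big]\geq0. \]
For $\eta=0$, the difference $e=\bar y-y$ equals $\rho^\alpha(\kappa-w)$, so $e(z_1)>0$ and $e'(z_1)>0$. Fix $\eta>0$ so small that both inequalities persist. As long as $e\geq0$, we have
\[ \big((1-z^2)^{\beta+1}e'\big)'\geq(1-z^2)^\beta\big(py^{p-1}-b_0\big)e\geq0. \]
Hence $e$ and $e'$ remain positive, and $y\leq\kappa\eta^{-\alpha}$ for $z\leq0$. It follows that $y$ extends to $z=0$ and a little beyond. We choose $z_*\in(0,\frac12)$ so small that also $\hat f>0$ on $[z_1,z_*]$.

Finally, $\hat D_\alpha\hat f=0$ implies
\[ \big((1-z^2)^{\beta+1}(y\hat f'-\hat fy')\big)'=-(1-z^2)^\beta\hat fy^p<0. \]
At $z_1$ the expression $y\hat f'-\hat fy'$ is negative because $Q'(R)<0$. So it stays negative.
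\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(ii)$\Rightarrow$(iii). Take the profiles of Proposition \ref{prop:lin}, and let $R$ be as above. By Lemma \ref{lem:tail}, $y\geq y(z_1)\geq\frac12\kappa R^\alpha$ on $[z_1,z_*]$. Hence $|\hat g|/y<L$ on this interval, for some $L$ independent of $\varepsilon$. Let $F$ be the potential of Proposition \ref{prop:F} for these values of $R$ and $L$. For $\rho\leq R$, the field \eqref{eq:ansatz} solves Eq.~\eqref{eq:wave}. We continue it smoothly to $z_1\leq z\leq z_*$ by
\[ u=\big(r^{-\alpha}y(z),\ \varepsilon r^{-\alpha}\hat f(z),\ \varepsilon r^{-\lambda}\hat g(z)\big). \]
In this region $\Box u=(u_1^p,0,0)$. By Lemma \ref{lem:tail}, the values of $u$ lie in the open set described in \eqref{eq:Ftail}, so that $\nabla F(u)=(u_1^p,0,0)$ as well. This proves (iii).

(iii)$\Rightarrow$(i). The field \eqref{eq:ansatz} is discretely self-similar with $\Lambda=e^{2\pi/\omega}$.

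(i)$\Rightarrow$(ii). For $p=p_S$, statement (ii) holds by Proposition \ref{prop:neg}, so let $p<p_S$. By smoothness on $\mc H$ and discrete self-similarity, $r^\alpha u$ is a smooth function of $z\in[-1,0]$, of the angle and of $\log r$, and it is periodic in $\log r$. Therefore $W$, $W_s$, $\rho W_\rho$ and $\nabla_{\mathbb S^{d-1}}W$ are $O(\rho^{-\alpha})$, and $\rho^{2\alpha}K$ is a smooth function of $1/\rho$ at infinity. In particular, $H(\infty)=0$, and Proposition \ref{prop:poh} gives
\[ \int_0^\infty\big(c_1G+c_2S+c_3\Pi+c_4K\big)d\rho=0. \]
Put $G_0=M'^2/(4M)$ where $M>0$, and $G_0=0$ elsewhere. Since $\langle W\cdot W_s\rangle=0$, Bessel's inequality yields $G\geq G_0$ and $\Pi^2\leq K(G-G_0)$. The function $M$ is not identically zero and tends to zero at infinity, so it is not constant. By Lemma \ref{lem:m},
\[ j:=\int_0^\infty\big(c_1(G-G_0)+c_3\Pi+c_4K\big)d\rho\leq-\int_0^\infty c_1G_0\,d\rho<0. \]
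The function $K$ may have zeros. Let $(K_*,\Pi_*)$ be an admissible pair and $\eta>0$. Then $(K+\eta K_*,\Pi+\eta\Pi_*)$ is admissible, and by the Cauchy--Schwarz inequality
\[ \frac{(\Pi+\eta\Pi_*)^2}{K+\eta K_*}\leq G-G_0+\eta\frac{\Pi_*^2}{K_*}. \]
Thus $J_p(K+\eta K_*,\Pi+\eta\Pi_*)\leq j+\eta J_p(K_*,\Pi_*)$, which is negative for small $\eta$.

The last assertion of the theorem is Proposition \ref{prop:neg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cauchy}]
We use the standard local theory for $p<p_S$, see \cite{GV}. It provides unique solutions in $H^1\times L^2$, with finite speed of propagation and with an existence time that depends only on the norm of the data. It applies to systems because it only uses $\nabla F(0)=0$ and $|\nabla F(v)-\nabla F(v')|\lesssim(|v|+|v'|)^{p-1}|v-v'|$.

Let $\chi$ be a smooth radial function with $\chi=1$ for $|x|\leq2$ and $\chi=0$ for $|x|\geq3$. For $0<T\leq\frac14$ we prescribe the data $\chi\,(u,\partial_tu)(-T)$ at time $-T$. Let $\tilde u$ be the solution with these data multiplied by $1-\chi(4x)$. Since $u$ is smooth on $\mc H$, the data of $\tilde u$ are bounded in $H^1\times L^2$ uniformly in $T$. Hence $\tilde u$ exists on $[-T,0]$ if $T$ is small. By finite speed of propagation, $\tilde u=u$ for $1\leq|x|\leq\frac74$.

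The function that equals $u$ for $|x|\leq\frac32$ and $\tilde u$ for $|x|\geq\frac32$ is therefore the solution on $[-T,0)$ with the prescribed data. It is bounded in $H^1\times L^2$ away from $x=0$. It cannot be continued beyond $t=0$, because $\int_{|x|<\tau}|\nabla u|^2dx$ is a positive multiple of $\tau^{-\sigma}$ and $\sigma>0$. A translation in time finishes the proof.
\end{proof}

\end{document}
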